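# Take the smallest slice: a short proof of the graphical cake-cutting theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Bei and Suksompong proved that the edges of any connected graph can be divided among $n$ agents so that each receives a connected piece worth at least $1/(2n-1)$ to her, and that this bound is tight. We give a short extremal proof that uses no reduction to trees, no moving knife and no bag filling. It rests on one observation about connected sets of edges. The same observation proves their conjectured bound $2/(n+1)$ for chores, for every $n$. We also give short proofs of their two principal theorems for two agents.

## 1. Introduction

### The model and the theorem

The *cake* is a finite connected loopless graph $G$, possibly with parallel edges. Each edge is regarded as a closed interval. A *piece* is a finite, possibly empty, union of closed subintervals of edges. An *allocation* gives each of $n$ agents a piece, so that any two pieces share only finitely many points. In particular, vertices may be shared. The allocation is *connected* if every piece is connected, and *complete* if the pieces cover $G$.

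Agent $i$ has a nonnegative additive valuation $f_i$ with $f_i(G)=1$. Valuations are *divisible*: for every interval $[x,y]$ and every $\lambda\in[0,1]$, some $z\in[x,y]$ satisfies $f_i([x,z])=\lambda f_i([x,y])$.

This is the model of Bei and Suksompong, whose main theorem is the following.

**Theorem 1** ([1, §3.1]). *For every $G$ and all valuations, there is a connected allocation in which every agent values her piece at least $1/(2n-1)$. For every $n$, there are a graph and identical valuations for which no connected allocation gives every agent more.*

### Previous proofs

The proof in [1] follows the Banach–Knaster strategy [4]. It removes a piece that satisfies one agent and is not too valuable to the others, then recurses. The work lies in finding that piece:

1. Open the cycles of $G$ one at a time to obtain a tree.
2. Root the tree and find a lowest vertex whose subtree is valuable enough to someone.
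3. If a single branch at that vertex is valuable enough, run a moving knife along its top edge.
4. Otherwise, collect branches one by one until their union is valuable enough ("bag filling").

Steps 3 and 4 each have their own value estimate and their own application of the induction hypothesis.

This is the simplest earlier proof I know. Yuen and Suksompong [3] later strengthened the piece-finding step, again by passing to a rooted tree. An analogous splitting of trees with unit edges appears in Wu, Wang, Kuan and Chao [5]. The recent work of Bei, Hummel and Suksompong [6] quotes Theorem 1 and studies a different model, in which points cannot be shared. My comparisons are with the arXiv text of [1]; I have not consulted the expanded journal version [2].

### What is new

We replace all four steps by one choice. After subdividing the edges finely,

> among the connected edge sets with connected complement, take a smallest one that satisfies some agent.

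This set is the piece, and it needs no trimming or enlarging. Its value is bounded using Lemma 2, which mentions no agents or valuations and treats graphs with and without cycles alike. There is one value estimate and one inductive step. The outer induction and the star example are retained from [1].

**Section 2 is the entire proof of Theorem 1.** The later sections are additional:

- Section 3 uses the same lemma to prove the chore-division bound that [1] establishes for $n\le5$ and conjectures in general. To my knowledge, this is new for $n\ge6$.
- Section 4 gives short proofs of the two other main results announced in the abstract of [1].

No proof below relies on a cited result.

## 2. Proof of Theorem 1

A set of edges is *connected* if it is empty or forms a connected graph together with its endpoints. Let $E$ be a connected edge set. Call $A\subseteq E$ a **slice** of $E$ if both $A$ and $E\setminus A$ are connected. In particular, $E$ is a slice of itself.

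**Lemma 2.** *Every slice $A$ with at least two edges can be partitioned into two nonempty sets, each of which is a slice of $E$ or a single edge.*

*Proof.* Let $u$ be a vertex where $A$ meets $E\setminus A$, or any vertex of $A$ if $A=E$.

If $u$ lies on only one edge $e$ of $A$, take $\{e\}$ and $A\setminus\{e\}$. The second set is connected because $u$ is a leaf of $A$, and its complement is connected through $u$.

Otherwise, start two sets $X$ and $Y$ with two different edges of $A$ at $u$. Since $A$ is connected, we can distribute its remaining edges one at a time, always adding an edge to a set that it touches. Then $X$, $Y$ and $E\setminus A$ (if nonempty) are connected and all meet at $u$. So $X$ and $Y$ are slices. ∎

*Proof of Theorem 1.* Put $\alpha=1/(2n-1)$. By divisibility, we may subdivide $G$ so that every edge is worth less than $\alpha$ to every agent. We prove by induction on $r$:

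> If a connected edge set $E$ is worth at least $(2r-1)\alpha$ to each of $r$ agents, it can be partitioned among them into connected sets, each worth at least $\alpha$ to its owner.

For $r=1$, give away $E$. For $r\ge2$, let $A$ be a slice with the fewest edges among those that some one of the $r$ agents values at least $\alpha$. It has at least two edges, so Lemma 2 splits it into two parts. Each part is a smaller slice or a single edge, and so is worth less than $\alpha$ to all $r$ agents. Hence $A$ is worth less than $2\alpha$ to all of them.

Give $A$ to an agent who values it at least $\alpha$. The remainder $E\setminus A$ is connected and worth at least $(2r-3)\alpha$ to each of the others, so the induction hypothesis applies. The case $r=n$ gives the required allocation.

For tightness, take a star with $2n-1$ edges, each of value $\alpha$ spread uniformly. A connected piece worth more than $\alpha$ must contain, on at least two edges, an interval of positive length ending at the centre. No two agents can hold such an interval on the same edge. So $n$ such pieces would need $2n$ edges. ∎

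**Remark (the proof is constructive).** For the subdivision, agent $i$ cuts each edge $e$ into $\lfloor f_i(e)/\alpha\rfloor+1$ parts of equal value. She makes at most $2n-1$ marks in total, independently of the other agents. To find $A$, start with $A=E$ and split it by Lemma 2. If a part is worth at least $\alpha$ to a remaining agent, it is a slice; replace $A$ by it and repeat. When this stops, both parts are worth less than $\alpha$ to every remaining agent, which is all the proof uses. The number of steps is polynomial in $n$ and the size of $G$.

## 3. The chore-division conjecture

In chore division, $f_i$ measures cost and the whole graph must be allocated. The following theorem is proved for $n\le5$, and conjectured for all $n$, in [1, §5]. The example showing tightness is from there.

**Theorem 3.** *For every $G$, every $n$ and all cost functions, there is a complete connected allocation in which every agent incurs cost at most $2/(n+1)$. This bound is tight.*

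*Proof.* Scale the costs so that $G$ costs $n+1$ to each agent. Subdivide so that every edge costs less than $1$ to each agent. Say that an agent *accepts* a set if it costs her at most $2$. We prove by strong induction on $r\ge1$:

> If a connected edge set $E$ costs at most $r+1$ to each of $r$ agents, it can be partitioned among them into connected, possibly empty, sets that their owners accept.

If someone accepts $E$, give it to her. This covers $r=1$. Assume from now on that nobody accepts $E$.

If $r=2$, take a smallest slice that costs the first agent at least $1$. By Lemma 2 it costs her less than $2$, and its complement costs her at most $3-1=2$. So she accepts both sets. The second agent takes the one she finds cheaper, which costs her at most $3/2$.

If $r\ge3$, let $A$ be a smallest slice that nobody accepts. It has at least two edges, so Lemma 2 splits it into $X$ and $Y$. Each of these is a smaller slice or a single edge, so each is accepted by someone.

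- Suppose $X$ and $Y$ can be given to two different agents who accept them, and do so. The remainder $E\setminus A$ is connected. It costs each of the other $r-2$ agents less than $(r+1)-2=(r-2)+1$.
- Otherwise, one agent accepts both sets and nobody else accepts either. Everyone accepts a single edge, so $X$ must be a slice. Give $X$ to that agent. The remainder $E\setminus X$ is connected and costs each of the other $r-1$ agents less than $r-1$.

In both cases the induction hypothesis finishes the allocation.

For tightness, take a star with $n+1$ edges of equal cost. In a complete connected allocation, some agent's piece contains two leaves, and hence two whole edges. ∎

## 4. The two-agent theorems

### 4.1 The best guarantee for each graph

A *bridge* is an edge that lies on no cycle. A graph is *almost bridgeless* if adding one edge can make it bridgeless.

**Theorem 4** ([1, §4.1]). *The largest value that a connected allocation of $G$ can guarantee to each of two agents is $1/2$ if $G$ is almost bridgeless, and $1/3$ otherwise.*

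The proof in [1] builds an ordering of the edges from an ear decomposition and verifies it by two inductions. Such orderings are edge versions of the classical $st$-numberings; see [7]. We obtain one directly by a greedy rule.

*Proof.* Identical valuations rule out any guarantee above $1/2$, and Theorem 1 always provides $1/3$.

*Suppose that $G+st$ is bridgeless.* We maintain connected subgraphs $A\ni s$ and $B\ni t$ whose edge sets partition that of $G$. Initially $A$ is the single vertex $s$ and $B=G$. Since $G$ is connected, $A$ and $B$ always share a vertex.

While $B$ has an edge, choose a shared vertex $u$ whose distance from $t$ in $B$ is largest. Let $P$ be a shortest $u$–$t$ path in $B$. We move an edge $e=uv$ from $B$ to $A$ as follows.

- If $B$ has an edge at $u$ outside $P$, let $e$ be such an edge. Then $B-e$ is connected. Otherwise, let $C$ be its component not containing $P$. Every vertex of $C$ is farther from $t$ in $B$ than $u$ is. So $C$ contains neither $t$ nor any vertex of $A$, and $e$ is the only edge of $G+st$ leaving $C$. This makes $e$ a bridge, a contradiction.
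- If there is no such edge, then $u\ne t$ and $u$ is a leaf of $B$. Let $e$ be its edge, and delete $u$ from $B$ along with $e$.

In both cases $u$ lies in the old $A$ and $v$ lies in the new $B$. Thus, for every point $z$ of $e$, both
$$A_{\rm old}\cup[u,z]\qquad\text{and}\qquad[z,v]\cup B_{\rm new}$$
are connected. At the first step for which $f_1(A_{\rm new})\ge1/2$, choose $z$ so that both pieces are worth $1/2$ to agent 1. Let agent 2 choose between them.

*Suppose that $G$ is not almost bridgeless.* Contracting all non-bridges gives a tree whose edges are the bridges of $G$. If this tree were a path, possibly trivial, adding an edge to $G$ between the two ends of that path would make $G$ bridgeless. So the tree has at least three leaves.

Choose three leaves. Let both agents spread value $1/3$ uniformly over each of the three corresponding bridges. Each of these bridges has an *inner end*, through which every route to the other two passes. A connected piece worth more than $1/3$ contains intervals of positive length at the inner ends of two of them. Two such pieces would need four valuable bridges, and there are only three. ∎

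### 4.2 More than one component per agent

**Theorem 5** ([1, §4.3]). *Let $k\ge1$. If two agents may receive at most $k+1$ connected components in total, the largest value that can be guaranteed to both on every graph is $\frac12-\frac1{2\cdot3^k}$.*

The positive direction and the extremal tree below follow [1]. The new part is the analysis of that tree. A sorting argument replaces the lemma on signed sums of powers of three, which [1] proves by a long case analysis.

*Proof of the guarantee.* First, let $H$ be a connected piece and let $0<\beta\le f_1(H)$. Subdivide $H$ so that every edge is worth less than $\beta$ to agent 1. By Lemma 2, a smallest slice $A$ of $H$ with $f_1(A)\ge\beta$ satisfies
$$\beta\le f_1(A)<2\beta.\tag{1}$$

We show by induction on $k\ge0$ that $G$ can be split into two parts, with at most $k+1$ components in total, whose $f_1$-values differ by at most $3^{-k}$. Letting agent 2 choose a part then gives the guarantee.

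For $k=0$, take $G$ and the empty set. For $k\ge1$, start from a split with at most $k$ components and difference $d\le3^{1-k}$. We may assume $d>0$. The more valuable part has a component $H$ with
$$f_1(H)\ge\frac1{2k}\ge3^{-k}\ge\frac d3.$$
By (1), $H$ has a slice with value in $[d/3,\,2d/3)$. Move this slice to the other part. This adds at most one component and leaves a difference of at most $d/3$ in absolute value.

*Proof of tightness.* Take the complete ternary tree of depth $k$ and attach one extra edge above its root. Both agents have the same valuation $f$, scaled to have total $3^k$. Each of the $3^k$ bottom edges has value $1$, spread uniformly, and all other edges have value $0$.

Consider an allocation $(A_1,A_2)$ with at most $k+1$ components, in which both agents receive positive value. Discard isolated points, and subdivide so that each agent owns a set of whole edges. We may assume the allocation is complete: repeatedly giving an unowned edge to the owner of an adjacent edge creates no new component. Say agent 1 owns the top edge. It suffices to prove
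$$\left|f(A_2)-\frac{3^k}{2}\right|\ge\frac12.\tag{2}$$

Call a vertex $w$ a *switch* if some edge just below $w$ has a different owner from the edge just above $w$. Each switch is the highest point of a component that does not contain the top edge. So there are $m\le k$ switches.

For a switch $w$, let $C_w$ consist of the edges just below $w$ at which the owner changes, together with everything below them. On the way down from the top to an edge $e$, the owner changes at $w$ exactly when $e\in C_w$. Summing these changes gives, on edges,
$$\mathbf 1_{A_2}=\sum_w\pm\mathbf 1_{C_w},$$
where the sign is $+$ if agent 1 owns the edge above $w$. Hence
$$f(A_2)=\pm t_1\pm\dots\pm t_m,$$
where $t_1\le\dots\le t_m$ are the values $f(C_w)$.

If $w$ lies inside an original bottom edge, then $f(C_w)\le1$. Otherwise $f(C_w)=c\cdot3^a$ with $c\in\{1,2,3\}$ and an integer $a\ge0$. Therefore, for every integer $j\ge0$, *any $t_i$ that exceeds $3^j$ is a multiple of $3^j$.*

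Let $j\in\{0,\dots,m\}$ be largest such that $t_i\le3^{i-1}$ for all $i\le j$. Then $t_1+\dots+t_j\le(3^j-1)/2$. All later terms exceed $3^j$, so they are multiples of $3^j$. Thus $f(A_2)$ lies within $(3^j-1)/2$ of a multiple of $3^j$.

On the other hand, $j\le k$, so $3^k/2$ is an odd multiple of $3^j/2$. Its distance from every multiple of $3^j$ is therefore at least $3^j/2$. This proves (2). ∎
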